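# The sharp decay rate of the radius of conormal analyticity for the Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that conormal analyticity of the vorticity in a half-space persists as long as the velocity is Lipschitz, in every dimension, and that the opening angle of the domain of holomorphy is conserved. For the data of Ingimarson, Kukavica and Sammartino, we replace their radius bound, exponential in $\int\|u\|_{H^r}^2$, by $c\exp(-C\int\|\nabla u\|_\infty)$. In the half-plane, with $|\omega_0|\le1$, we obtain the bound $\exp(-Ce^{2t/\pi})$ and show that $2/\pi$ is optimal. This gives a negative answer, in the half-plane, to a question of Kukavica and Vicol.

## 1. Known and new results

Let $\mathbb H=\{x=(x',x_d):x_d>0\}\subset\mathbb R^d$, $d\ge2$, and consider
$$\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u_d|_{\partial\mathbb H}=0 .$$
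A *Lipschitz solution* is a distributional solution, continuous on $[0,T)\times\overline{\mathbb H}$, for which $L(t)=\|\nabla u(t)\|_\infty$ is locally bounded. No decay at infinity is assumed. Put $\omega_{ij}=\partial_iu_j-\partial_ju_i$ and
$$K(t)=\int_0^tL,\qquad \sigma(t)=\big\|\tfrac12(\nabla u+\nabla u^T)\big\|_\infty,\qquad w(t)=\|\omega(t)\|_\infty .$$
We use the operator norm in $L$ and $\sigma$, and $|\omega|^2=\sum_{i<j}|\omega_{ij}|^2$.

Conormal analyticity corresponds to holomorphy in a *conoid* (cf. [SC]), the convex set
$$D(\tau,\theta)=\{z=x+iy\in\mathbb C^d:\ x_d>0,\ |y|<\tau,\ |\arg z_d|<\theta\},\qquad 0<\theta<\pi/2 .$$

### Previous results

For $d=3$, let $\phi=x_3/(1+x_3)$ and $J^\beta=\partial_1^{\beta_1}\partial_2^{\beta_2}\phi^{\beta_3}\partial_3^{\beta_3}$. Ingimarson, Kukavica and Sammartino [IKS] use the norm
$$\|u\|_{X^{\rm co}_\tau}=\sum_{|\beta|\ge1}\binom{\beta_1+\beta_2}{\beta_1}\|J^\beta u\|_{H^3}\frac{\tau^{|\beta|-1}}{(|\beta|-1)!},$$
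and a variant $A^{\rm co}_\tau$ built on $(\phi\partial_3)^k$. They prove that $H^r$ solutions, $r\ge4$, remain in these spaces with
$$\tau(t)\ge\tau_0\exp\Big(-C\int_0^t\Big(\|u\|_{H^r}^2+\|u_0\|_{H^r}+\int_0^s\|u\|_{H^r}^2\Big)ds\Big).\tag{1}$$
To my knowledge this is the best conormal result. Combined with $\|u\|_{H^r}\lesssim e^{CK}$, it gives a bound that is doubly exponential in $K$.

For the smaller class of data analytic up to the boundary, Kukavica and Vicol [KV] proved $\tau\ge c(1+t)^{-1}e^{-CK}$; see [CN] for the torus. In two dimensions this recovers the rate $\exp(-Ce^{Ct})$ of Bardos, Benachour and Zerner [BBZ]. Remark 2 of [KV] asks whether $K$ can be replaced by $\int w$, which would give single exponential decay in two dimensions.

Double exponential growth of $\nabla\omega$ is known [KS, Z, CZ], and Zlatoš [Z] found its optimal rate $2/\pi$ in the half-plane. Gradient growth alone does not bound the radius from above, since entire functions can have arbitrarily large gradients.

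### New results

Our hypothesis is that $\omega_0$ extends holomorphically to $D(\tau_0,\theta_0)$ and that, for some $0<\alpha<1$, $H_0>0$ and $B_0\ge0$,
$$|\omega_0(z)-\omega_0(\tilde z)|\le H_0|z-\tilde z|^\alpha+B_0|\log(z_d/\tilde z_d)|.\tag{2}$$

*Every bounded holomorphic function $f$ on a conoid satisfies (2) after any decrease of both parameters.* Indeed, Cauchy's estimates give $|\nabla'f|\le C$ and $|\partial_df|\le C(1+|z_d|^{-1})$, where $\nabla'$ is the tangential gradient. If $|z-\tilde z|$ and $|\log(z_d/\tilde z_d)|$ are both at most $1$, integrate along the segment. Otherwise use boundedness.

**Theorem 1.** *Let $u$ be a Lipschitz solution with $\omega_0\not\equiv0$ satisfying (2), and let $0<\theta_1<\theta_0$. For every $t<T$, $u(t)$ extends holomorphically, with bounded gradient, to $D(\tau(t),\theta_1)$, where*
$$\tau(t)\ge\tau_1\exp\Big(-CK(t)-CB_0\int_0^te^{CK(s)}ds\Big)\qquad(d\ge3),\tag{3}$$
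$$\tau(t)\ge\tau_1\exp\Big(-\int_0^t\sigma-C(w(0)+B_0)t\Big)\qquad(d=2).\tag{4}$$
*Here $C$ depends only on $d$, $\alpha$ and an upper bound for $\tan\theta_0$. The constant $\tau_1>0$ depends also on $\tau_0$, $\theta_0-\theta_1$ and $w(0)/H_0$.*

Define the *aperture* $\Theta(t)$ as the supremum of the $\theta<\pi/2$ such that $\omega(t)$ has a bounded holomorphic extension to some $D(\tau,\theta)$. Put $\Theta(t)=0$ if there is none.

**Corollary 2.** *The aperture of every Lipschitz solution is constant in time.*

So the normal radius at height $x_d$ is at least $c\min(x_d,\tau(t))$, whereas [IKS] gives $c\,\tau(t)\min(x_d,1)$. Every aperture $\vartheta\in(0,\pi/2)$ occurs, for the shear flow with vorticity $(\cosh\vartheta+\cos\log x_d)^{-1}$. This velocity is not $C^1$ up to the boundary. For local existence at such regularity, see [AK].

**Corollary 3.** *Let $d=3$ and $r>3$, and let $u\in C([0,T);H^r)$ be a solution with $u_0\in X^{\rm co}_{\tau_0}$. Then $u(t)\in X^{\rm co}_{\tau(t)}$ for all $t<T$, with*
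$$\tau(t)=c\exp\Big(-C\int_0^t\|\nabla u\|_\infty\,ds\Big).$$
*Here $C$ is absolute and $c=c(u_0,r)>0$. The same holds for $A^{\rm co}_\tau$.*

To state optimality, let $d=2$. Let $\rho(t)$ be the supremum of the $r$ such that $\omega(t)$ extends to a bounded function on $\{|\operatorname{Im}z_1|<r\}\times(0,\infty)$, holomorphic in $z_1$. This number bounds both the conormal and the ordinary radius of analyticity from above.

**Theorem 4.** *Let $d=2$, with $u$ given by the Biot–Savart law.*

*(a) If $\omega_0\in L^1\cap L^\infty$ satisfies (2), then Theorem 1 applies for all $t\ge0$, and $\tau(t)\ge\exp(-C'e^{2w(0)t/\pi})$ with $C'$ independent of $t$.*

*(b) For each $\varepsilon\in(0,1)$ there is a datum $u_0\in\bigcap_kH^k$, uniformly analytic up to the boundary, with $\omega_0\in L^1$ and $|\omega_0|\le1$, such that*
$$\rho(t)\le\exp\big(-e^{2(1-\varepsilon)t/\pi}\big)\quad\text{for all large rational }t,\qquad\limsup_{t\to\infty}\frac{\log(1/\rho(t))}{K(t)}\ge1-\varepsilon .$$

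Thus $2/\pi$ in (a) and the coefficient $1$ of $\int\sigma$ in (4) are optimal, and the estimate proposed in [KV] fails in the half-plane. These planar flows satisfy (2) with $B_0=0$ and are solutions in every dimension. Hence the factor $e^{-CK}$ in (3) is optimal up to the value of $C$, which must be at least $1$.

For $d\ge3$ the examples have infinite energy. I do not determine the best $C$ in (3), and I do not claim that its $B_0$ term is necessary.

The use of complex characteristics goes back to [BBZ]. The new ingredients are a Biot–Savart estimate with no loss of conoid, and the modulus (2), which the flow propagates.

## 2. The Biot–Savart law on conoids

In Sections 2 and 3, $C$ depends only on $d$, $\alpha$ and an upper bound for $\tan\theta_0$. We write $[\,\cdot\,]_\alpha$ for the Hölder seminorm and $\zeta\cdot\zeta=\sum\zeta_j^2$. Put
$$E_R(\zeta)=\frac{\zeta}{|S^{d-1}|\,(R^2+\zeta\cdot\zeta)^{d/2}},\qquad k_R=E_0-E_R,\qquad\psi_R=\operatorname{div}E_R .$$
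The fields $E_R$ and $k_R$ are gradients. For $R>0$, $\psi_R$ is a probability density on $\mathbb R^d$, and $\operatorname{div}k_R=\delta_0-\psi_R$.

Suppose that $\zeta'$ is real and that one of $\pm\zeta_d$ lies in the sector $|\arg|\le\theta_0$. Then $|s+\zeta\cdot\zeta|\ge(s+|\zeta|^2)\cos\theta_0$ for $s\ge0$. With the principal branch it follows that, for $j\le2$,
$$|\nabla^jk_R(\zeta)|\le C|\zeta|^{1-d-j}\min(1,R^2/|\zeta|^2).\tag{5}$$
For any $\zeta$ with $|\operatorname{Im}\zeta|\le R/2$,
$$|\nabla^jE_R(\zeta)|\le C(R+|\zeta|)^{1-d-j},\qquad|\nabla^j\psi_R(\zeta)|\le CR^2(R+|\zeta|)^{-d-2-j}.\tag{6}$$

The real case of the next lemma is a partial Schauder estimate, of the kind used for vortex patches [C].

**Lemma 5.** *Let $|f|\le M$ on $\mathbb H$, and let $|f(x+h)-f(x)|\le H|h|^\alpha$ whenever $h_d=0$. Let $\tilde f$ be the even or odd extension of $f$, and put $g=k_R*\tilde f$. Then on $\mathbb H$*
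$$|g|\le CRM,\quad|\nabla'g|\le CHR^\alpha,\quad|\nabla g|\le C(HR^\alpha+M),\quad[\nabla'g]_\alpha\le CH.\tag{7}$$
*Suppose also that $f$ is holomorphic on $D=D(\tau,\theta)$, with $\tau\le R/2$ and $\theta\le\theta_0$, and satisfies the same hypotheses there, with complex $h$. Then $g$ extends holomorphically to $D$, and (7) holds on $D$.*

*Proof. The real case.* The first bound follows from (5). Write $\nabla'g(x)=\int_{\mathbb R}G(x,s)\,ds$, where
$$G(x,s)=\int_{\mathbb R^{d-1}}\nabla'k_R(x'-\xi,x_d-s)\tilde f(\xi,s)\,d\xi .$$
This kernel and its derivatives have zero integral in $\xi$, so we may subtract $\tilde f(x',s)$ from $\tilde f(\xi,s)$. Then (5) gives the second bound, and also
$$|\nabla_x^jG|\le CH|x_d-s|^{\alpha-1-j},\qquad j=0,1 .$$
To compare $x$ and $\tilde x$, use $j=0$ where $|s-x_d|\le2|x-\tilde x|$ and $j=1$ elsewhere. This gives the fourth bound. The third follows from
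$$\partial_dg_j=\partial_jg_d,\qquad\partial_dg_d=f-\psi_R*\tilde f-\sum_{j<d}\partial_jg_j.\tag{8}$$

*The extension.* For $z\in D$ let $\Gamma_z=(0,z_d]\cup(z_d+[0,\infty))$, and define
$$g(z)=\int_{\Gamma_z}\int_{\mathbb R^{d-1}}\big[k_R(\xi,z_d-s)\pm k_R(\xi,z_d+s)\big]f(z'-\xi,s)\,d\xi\,ds,\tag{9}$$
with the sign of the parity. The points $(z'-\xi,s)$ lie in $D$, and their imaginary parts have length at most $|y|$. Put $a=|x_d-\operatorname{Re}s|$. Both kernels satisfy (5) with $|\zeta|$ replaced by $|(\xi,a)|$, and $|ds|\le C\,d\operatorname{Re}s$.

Parametrize the two pieces of $\Gamma_z$ by $s=\lambda z_d$ and $s=z_d+\lambda$. The integrand is then holomorphic in $z$ and locally uniformly dominated. So (9) is holomorphic, and it equals $k_R*\tilde f$ on $\mathbb H$.

The first two bounds follow as in the real case. By (6), $\psi_R*\tilde f$ is holomorphic on $D$ and bounded by $CM$. Hence (8) holds on $D$ and gives the third bound.

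*The Hölder bound on $D$.* Let $\delta=\tau-|y|$. Cauchy's estimate, applied to $f(\cdot-\xi,s)-f(\cdot,s)$, gives
$$|\nabla'f(z'-\xi,s)-\nabla'f(z',s)|\le CH|\xi|^\alpha/\delta .$$
In $\nabla'^2g$, move either one or both derivatives onto the kernel, and subtract the value of the remaining factor at $\xi=0$. The inner integral is then at most $CH\min(\delta^{-1}a^{\alpha-1},a^{\alpha-2})$. Therefore $|\nabla'^2g|\le CH\delta^{\alpha-1}$.

Cauchy's estimate also gives $|\nabla'f|\le CH\delta^{\alpha-1}$. Tangential cancellation and (6) give $|\nabla'\psi_R*\tilde f|\le CHR^{\alpha-1}$. By (8),
$$|\nabla\nabla'g(z)|\le CH(\tau-|y|)^{\alpha-1}.\tag{10}$$

Given $z,\tilde z\in D$, put $r=\min(|z-\tilde z|,\tau)$ and multiply both imaginary parts by $1-r/\tau$. By (10), this changes $\nabla'g$ by at most $CHr^\alpha$. If $r=\tau$, the new points are real and the real case applies. If $r<\tau$, they are joined by a segment of length at most $r$ on which $\tau-|y|\ge r$, and (10) applies again. ∎

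Extend $u_j$ evenly for $j<d$ and $u_d$ oddly. The resulting field $\tilde u$ is Lipschitz and divergence free. For an antisymmetric matrix $f$, extend $f_{ij}$ oddly if one index is $d$ and evenly otherwise, and set
$$(P_Rf)_j=\sum_i(k_R)_i*\tilde f_{ij},\qquad U_R=\psi_R*\tilde u .$$
Both fields are divergence free, and their last components are odd in $x_d$.

**Lemma 6.** *We have $u=U_R+P_R\omega$. On $\mathbb R^d$, $|\nabla U_R|\le L$ and the symmetric part of $\nabla U_R$ has norm at most $\sigma$. On the tube $|y|<R/2$, $U_R$ is holomorphic and $[\nabla U_R]_\alpha\le CwR^{-\alpha}$.*

*Proof.* If $k$ is a gradient field, then $\sum_ik_i*\partial_j\tilde u_i=k_j*\operatorname{div}\tilde u=0$. Hence
$$(\operatorname{div}k)*\tilde u_j=\sum_ik_i*\tilde\omega_{ij}.$$
The integrations by parts are valid for $k_R$ and for second derivatives of $E_R$, since these decay like $|x|^{-d-1}$ and $\tilde u$ grows at most linearly. Taking $k=k_R$ gives the decomposition. The real bounds hold because $\psi_R$ is a probability density, and holomorphy follows from (6).

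Taking second derivatives of $E_R$ and integrating from $\tilde z$ to $z$, we get
$$|\nabla U_R(z)-\nabla U_R(\tilde z)|\le Cw\int_{\mathbb R^d}|\nabla E_R(z-\xi)-\nabla E_R(\tilde z-\xi)|\,d\xi\le Cw\log\Big(1+\frac{|z-\tilde z|}R\Big),$$
again by (6). Finally, $\log(1+s)\le Cs^\alpha$. ∎

## 3. Proof of Theorem 1 and Corollary 2

### Step 1. The vorticity equation

In the sense of distributions,
$$(\partial_t+u\cdot\nabla)\omega_{ij}=\sum_k(\partial_ju_k\,\omega_{ki}-\partial_iu_k\,\omega_{kj}).$$
For $i<j$, normal derivatives of $u$ occur only when $j=d$. We eliminate them using $\partial_du_d=-\sum_{k<d}\partial_ku_k$ and, for $i,k<d$,
$$\partial_du_k\,\omega_{ki}=\partial_ku_d\,\omega_{ki}+(\partial_ku_i-\partial_iu_k)\,\omega_{dk}.$$
(A similar observation is used in [A].) Thus
$$(\partial_t+u\cdot\nabla)\omega=Q(\nabla'u)\,\omega,\tag{11}$$
where $Q$ is linear with constant coefficients, and $Q=0$ if $d=2$.

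The flow of $u$ is bi-Lipschitz and preserves $\mathbb H$ and Lebesgue measure, so (11) can be integrated along it. In particular, $w$ is positive and locally Lipschitz with $|\dot w|\le CLw$, and $w$ is constant if $d=2$.

### Step 2. The parameters

We will take $\Lambda\ge4$ large compared with the constants $C$ below, which do not depend on $\Lambda$. Let $\gamma=\Lambda L$ if $d\ge3$, and $\gamma=0$ if $d=2$. Define
$$B=B_0e^{\int_0^t\gamma},\qquad m=w+B,\qquad H=H_0e^{\int_0^t(\alpha\sigma+\gamma+\Lambda m)},\qquad\eta=\eta_0e^{-\int_0^tw},$$
$$R=(w/H)^{1/\alpha},\qquad\tau=\eta^{1/\alpha}R,\qquad\theta=\theta_0-\Lambda\int_0^tw\eta,$$
where $\eta_0=\min\{(\theta_0-\theta_1)/\Lambda,\ H_0\tau_0^\alpha/w(0)\}$.

Then $\theta\ge\theta_1$, $\tau\le R/2$ and $\tau_1:=\tau(0)\le\tau_0$. Also $|\dot w|\le\gamma w$ and $|\dot m|\le\gamma m$. Consequently
$$\sigma+\Lambda m\le-\dot\tau/\tau\le\sigma+\alpha^{-1}\big(2\gamma+(\Lambda+1)m\big).\tag{12}$$
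Once $\Lambda$ is fixed, the upper bound gives (3) and (4).

Put $D_t=D(\tau(t),\theta(t))$. Let $\mathcal A_t$ be the set of holomorphic antisymmetric matrices $f$ on $D_t$ that are real on $\mathbb H$ and satisfy
$$|f(z)-f(\tilde z)|\le H(t)|z-\tilde z|^\alpha+B(t)|\log(z_d/\tilde z_d)|.$$
If $\omega(t)\in\mathcal A_t$, comparison of $z$ with $\operatorname{Re}z$ gives
$$|\omega(t)|\le C_1m(t)\quad\text{on }D_t,\qquad C_1=2+\tan\theta_0 .$$

By Lemmas 5 and 6, it suffices to show that $\omega(t)\in\mathcal A_t$ for all $t$. This holds at $t=0$. We assume it at $t_0$ and prove it on any interval $[t_0,t_1]\subset[0,T)$ with $\exp(2\int_{t_0}^{t_1}\gamma)\le2$. Finitely many such intervals cover each compact subinterval of $[0,T)$.

Call $f$ *admissible* if it is measurable in $t$, with $f(t)\in\mathcal A_t$ and $|f(t)|\le2C_1m(t)$ on $[t_0,t_1]$.

### Step 3. Complex characteristics

For admissible $f$, put $v=U_R+P_Rf$. Here $R=R(t)$, and $U_R$ is computed from the given solution $u(t)$. Since $HR^\alpha=w$, Lemmas 5 and 6 give on $D_t$
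$$|\nabla v(z)-\nabla U_R(\operatorname{Re}z)|\le Cm,\qquad|\nabla'v|\le CL,\qquad[\nabla'v]_\alpha\le CH.\tag{13}$$
In particular $|Q(\nabla'v)|\le\gamma$.

On $\mathbb H$, and hence on $D_t$, incompressibility gives
$$v_d=z_d\,b,\qquad b(z)=-\int_0^1\sum_{j<d}\partial_jv_j(z',\lambda z_d)\,d\lambda .$$
The function $b$ is real on $\mathbb H$. Therefore
$$|b|\le CL,\qquad[b]_\alpha\le CH,\qquad|\operatorname{Im}b|\le CH\tau^\alpha=Cw\eta.\tag{14}$$

Let $Z,\tilde Z$ solve $\dot Z=v(s,Z)$ in $D_s$. Put $r=|Z-\tilde Z|$ and $q=|\log(Z_d/\tilde Z_d)|$. We have $\frac d{ds}\log Z_d=b(Z)$. By convexity of $D_s$, Lemma 6, (13) and (14),
$$\dot r\ge-(\sigma+Cm)r,\qquad|\dot q|\le CHr^\alpha.\tag{15}$$

Taking $\tilde Z=\overline Z$ and using (12), we see that $|\operatorname{Im}Z|/\tau$ is nondecreasing. By (14), $\theta-|\arg Z_d|$ is nonincreasing and $\log|Z_d|$ has bounded derivative. Also, $v$ grows at most linearly.

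So a backward trajectory from $z\in D_t$ stays in a compact subset of $\{(s,\zeta):\zeta\in D_s\}$. It therefore exists down to time $t_0$, and it depends holomorphically on $z$.

### Step 4. The modulus is propagated

Along the trajectory with $Z(t)=z$, solve
$$\dot F=Q(\nabla'v(s,Z))F,\qquad F(t_0)=\omega(t_0,Z(t_0)),$$
and set $(\mathcal Tf)(t,z)=F(t)$. This function is holomorphic in $z$ and real on $\mathbb H$. Moreover,
$$|F(s)|\le e^{\int_{t_0}^s\gamma}\,C_1m(t_0)\le2C_1m(s).$$
For two trajectories, (13) gives
$$\frac d{ds}|F-\tilde F|\le\gamma|F-\tilde F|+CmHr^\alpha .$$
On the other hand, by (15) and $B\le m$, the quantity $\Psi=Hr^\alpha+Bq$ satisfies
$$\dot\Psi\ge\gamma\Psi+(\Lambda-C)mHr^\alpha .$$
At time $t_0$ we have $|F-\tilde F|\le\Psi$. For large $\Lambda$ this inequality persists. Hence $\mathcal Tf$ is admissible.

### Step 5. Convergence to the given solution

Let $f_0=0$, $f_{n+1}=\mathcal Tf_n$, $e_n=f_n-\omega$ and $V_n=P_Re_n$. By Lemma 6, the velocity associated with $f_n$ is $u+V_n$. So on $\mathbb H$
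$$(\partial_t+u\cdot\nabla)e_{n+1}=Q(\nabla'u)e_{n+1}-V_n\cdot\nabla f_{n+1}+Q(\nabla'V_n)f_{n+1},\qquad e_{n+1}(t_0)=0 .\tag{16}$$
In this step $C_*$ may depend on $u$ and $t_1$, but not on $n$. Cauchy's estimates give
$$|f_n|+|\nabla'f_n|+\min(1,x_d)|\partial_df_n|\le C_* .$$

Let $\|\cdot\|$ be the $L^2$ norm with weight $W=(1+|x|)^{-d-1}$. Split $k_R$ smoothly into a compactly supported part and a tail. The first part maps $L^2$ to $H^1$, and $W$ is comparable to a constant on each unit ball. The tail and its gradient are bounded by $C_*W$, and $W*W\le CW$. Together with Hardy's inequality for the odd function $(V_n)_d$, these facts give
$$\|V_n\|+\|\nabla V_n\|+\|(V_n)_d/\min(1,x_d)\|\le C_*\|e_n\| .$$

Integrate (16) along the flow of $u$, which changes $W$ by a bounded factor. We obtain
$$\|e_{n+1}(t)\|\le C_*\int_{t_0}^t\|e_n(s)\|\,ds,$$
so $e_n(t)\to0$ for each $t$. By Montel's theorem, $\omega(t)$ extends to an element of $\mathcal A_t$. This proves Theorem 1. ∎

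If $u$ is bounded, the velocities of the iterates are bounded uniformly in $n$. Step 4 then gives, for $z\in D_t$,
$$|\omega(t,z)|\le C_t\sup\{|\omega_0(\tilde z)|:\tilde z\in D_0,\ |\tilde z-z|\le C_t\}.\tag{17}$$

*Proof of Corollary 2.* The case $\omega\equiv0$ is trivial. Otherwise, Theorem 1 and the observation after (2) give $\Theta(t)\ge\Theta(0)$. Applying this to the solution $s\mapsto-u(t-s)$ on $[0,t]$ gives the reverse inequality. ∎

## 4. Proof of Corollary 3

By the norm comparison theorem of [IKS, Section 5], the scales $X^{\rm co}_\tau$ and $A^{\rm co}_\tau$ embed in each other for small $\tau$, with a fixed factor lost in the radius. So it suffices to treat $X^{\rm co}_\tau$. Up to an absolute factor in $\tau$, membership in $H^3\cap X^{\rm co}_\tau$ means that
$$\|J^\beta u\|_{H^3}\le C'\beta!\,\tau^{-|\beta|}\quad\text{for all }\beta.\tag{18}$$

Put $\Phi_\zeta(x)=(x'+\zeta',\,x_3+\zeta_3\phi(x_3))$. The Taylor coefficients of $\zeta\mapsto f\circ\Phi_\zeta$ are $J^\beta f/\beta!$. Call a function $f$ on a conoid *square summable* if $\sum_{\mathcal Q}\sup_{\operatorname{Re}z\in\mathcal Q}|f(z)|^2<\infty$, where $\mathcal Q$ runs over the unit lattice cubes of $\mathbb H$. We may assume $\omega_0\not\equiv0$, since otherwise $u=0$.

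**The datum.** By (18) and $H^3\subset L^\infty$, the Taylor series of $u_0$ define a holomorphic extension to a conoid. For small $\zeta$, the map $\zeta\mapsto u_0\circ\Phi_\zeta\in H^3$ is holomorphic. Since
$$(\partial_3u_0)\circ\Phi_\zeta=(1+\zeta_3\phi')^{-1}\partial_3(u_0\circ\Phi_\zeta),$$
the map $G_\zeta=\omega_0\circ\Phi_\zeta$ is holomorphic with values in $H^2\subset C^{1/2}$. Apply Sobolev's inequality on each cube to its Taylor coefficients. This shows that $\omega_0$ is square summable on a smaller conoid.

The boundary trace of $G_\zeta$ is independent of $\zeta_3$ for real $\zeta$, and hence for all small $\zeta$. Therefore $|\partial_{\zeta_3}G_\zeta|\le C'\phi^{1/2}$. On a small conoid we thus have
$$|\omega_0|+|\nabla'\omega_0|\le C',\qquad|\partial_3\omega_0|\le C'\phi(x_3)^{-1/2}.$$
Integrating along segments, and using $|z_3-\tilde z_3|\le C\max(x_3,\tilde x_3)$, gives (2) with $\alpha=1/2$, $B_0=0$, $\tau_0\le1$ and $\theta_0\le\pi/4$.

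Theorem 1 now extends $u(t)$ to $D(\tau,\theta_0/2)$, where $\tau=\tau_1e^{-CK(t)}$. By (17), $\omega(t)$ is square summable there. So is $u(t)=U_R+P_R\omega$, by (5), (6), (9) and Young's inequality.

**Recovery of (18).** Fix $t$, and let $f=\partial^\nu u(t)$ with $|\nu|\le3$. Put $s=\min(r-3,1/4)$ and $S_n=\{2^{-n-1}<\phi\le2^{-n}\}$ for $n\ge0$.

For complex $|\zeta|\le c_0\tau$, with $c_0$ depending on $\theta_0$, Cauchy's estimates and square summability give
$$\|f\circ\Phi_\zeta\|_{L^2(S_n)}\le C_t2^{3n}.$$
For real $\zeta$, the Hardy inequality $\|\phi^{-s}f\|_{L^2}\le C\|f\|_{H^s}$, valid for $s<1/2$, improves this to $C_t2^{-sn}$.

The logarithm of this norm is subharmonic on complex lines. Given $\zeta=\xi+i\xi_1$ with $|\zeta|\le\epsilon c_0\tau$ and $\xi_1\neq0$, consider the half-disc
$$\{\xi+\lambda\xi_1/|\xi_1|:\ |\lambda|<c_0\tau/2,\ \operatorname{Im}\lambda>0\}.$$
Its arc has harmonic measure $O(\epsilon)$ at $\zeta$. For small $\epsilon=\epsilon(s)$, the two-constants theorem therefore gives $\|f\circ\Phi_\zeta\|_{L^2(S_n)}\le C_t2^{-sn/2}$. Summing over $n$ and applying Cauchy's estimate in $\zeta$, we obtain
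$$\|J^\beta\partial^\nu u(t)\|_{L^2}\le C_t\,\beta!\,(c\tau)^{-|\beta|},$$
with $c$ independent of $t$.

Finally, $|(\phi^k)^{(j)}|\le C(1+k)^3\phi^{(k-j)_+}$ for $j\le3$. Leibniz's rule gives
$$\|J^\beta u\|_{H^3}\le C(1+\beta_3)^3\sum_{|\nu|\le3}\ \sum_{j\le\min(3,\beta_3)}\|J^{\beta-je_3}\partial^\nu u\|_{L^2}.$$
After decreasing $c$, this is (18) with radius $c\tau$. ∎

## 5. Proof of Theorem 4

Here $\omega=\partial_2u_1-\partial_1u_2$. We use a special case of Chemin's theorem on striated regularity [C, Chapter 5]: if $\omega_0\in L^1\cap L^\infty(\mathbb R^2)$ and $\partial_1\omega_0\in L^\infty$, then the Yudovich solution is Lipschitz, locally uniformly in time. By odd reflection, all solutions below are global Lipschitz solutions.

### 5.1 Part (a)

The Biot–Savart law gives $U_R=\pm E_R^\perp*\tilde\omega$. For a unit vector $e$, the function $e\cdot(\nabla U_R)e$ is thus the convolution of $\tilde\omega$ with a rotation of
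$$\pm\frac{\xi_1\xi_2}{\pi(R^2+|\xi|^2)^2}.$$
For $R\le1$, the absolute value of this kernel has integral at most $\frac2\pi\log\frac1R+1$ over the unit disc, and is at most $1$ outside it.

Suppose that $\omega$ is $\alpha$-Hölder in $x_1$ with constant $H$. Lemmas 5 and 6 then give
$$\sigma\le\frac2\pi w\log\frac1R+C\big(w+\|\omega\|_{L^1}+HR^\alpha\big),\qquad0<R\le1.\tag{19}$$
Take $R=\min(1,\tau(t))$, with $\tau$ and $H$ from Section 3, so that $HR^\alpha\le w$. By (4),
$$\sigma(t)\le\frac2\pi w(0)\int_0^t\sigma+C'(1+t).$$
Grönwall's inequality gives $\int_0^t\sigma\le C'e^{2w(0)t/\pi}$, and (4) yields (a). ∎

### 5.2 A barrier that admits analytic data

The growth theorem in [Z] assumes $\omega_0=1$ on an open set, which excludes analytic data. We adapt the barrier method of [KS, Z].

We use the following form of the Kiselev–Šverák lemma [Z, Lemma 2.1]. There is an absolute constant $C_0$ such that, if $\omega\in L^1$ is odd in $x_1$ and $|\omega|\le1$, then in the quadrant
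$$u_j(x)=(-1)^j\big(I(|x|)+b_j(x)\big)x_j,\qquad|b_j(x)|\le C_0\Big(1+\log\frac{x_1+x_2}{x_j}\Big),\tag{20}$$
where
$$I(r)=\frac4\pi\int_{\xi_1,\xi_2>0,\ |\xi|>r}\frac{\xi_1\xi_2}{|\xi|^4}\,\omega(\xi)\,d\xi .$$

Fix $\mu$ with $\frac2\pi(1-\varepsilon)<\mu<\frac2\pi$. Choose an integer $q\ge2$ and $\delta\in(0,1/2)$ such that, with $\kappa=\frac2\pi(1-1/q)$,
$$\nu:=\kappa(1-\delta)-C_0\delta>\mu .$$
For $0<a<b$ put
$$\Omega(a,b)=\{a\le x_1\le b,\ 0\le x_2\le x_1^{1-\delta}b^\delta\}.$$

**Lemma 7.** *There is $\ell_0>0$ with the following property. Let $a_0>0$ and $b_0=a_0e^{\ell_0}$. Let $\omega_0\in L^1$ be Lipschitz and odd in $x_1$, with $0\le\omega_0\le1$ in the quadrant and $\omega_0\ge1-1/q$ on $\Omega(a_0,b_0)$. Then for each $t\geq0$ there is $a(t)$ with*
$$0<a(t)\le b_0\exp(-\ell_0e^{\mu t}),\qquad\omega(t,a(t),0)\ge1/2 .$$

*Proof.* Oddness and the bounds $0\le\omega\le1$ in the quadrant persist. Hence $I\ge0$ and $0\le-r\partial_rI\le2/\pi$. Put
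$$C_2=1+\frac1{2\delta}+2C_0,\qquad A=\frac{2C_0+C_2+1}\delta,\qquad\ell_0=\frac{A+C_2+1}{\nu-\mu}.$$
Define $b$ by $\dot b=-(I(t,b)+A)b$ and $b(0)=b_0$. Then $0<b\le b_0$ for all time. Set $\ell=\ell_0e^{\mu t}$, $a=be^{-\ell}$ and $\Omega_t=\Omega(a,b)$.

Suppose that $\omega(t)\ge1-1/q$ on $\Omega_t$ at some time $t$. For $x\in\Omega_t$ put $\lambda=\log(b/x_1)$ and $r=x_1^{1-\delta}b^\delta$. For $r\le s\le b$, the set $\Omega_t$ contains the arc
$$|\xi|=s,\qquad\xi_2\ge0,\qquad\xi_1/s\ge(s/b)^{\delta/(1-\delta)}.$$
Therefore
$$I(r)-I(b)\ge\kappa\int_r^b\Big(1-(s/b)^{2\delta/(1-\delta)}\Big)\frac{ds}s\ge\kappa(1-\delta)\lambda-\frac1{2\delta}.$$
Since $|x|\le x_1+x_2\le2r=2x_1e^{\delta\lambda}$, (20) yields
$$-u_1/x_1\ge I(b)+\nu\lambda-C_2\quad\text{on }\Omega_t .$$

Write $\mathrm D=\partial_t+u\cdot\nabla$. This inequality and (20) give the following on the three moving sides.

- On the left side, $\mathrm D\log(a/x_1)\ge(\nu-\mu)\ell-A-C_2>0$.
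- On the right side, $\mathrm D\log(x_1/b)\ge A-2C_0>0$.
- On the top, $\mathrm D\log\big(x_2/(x_1^{1-\delta}b^\delta)\big)\ge-2C_0-C_2+\delta A>0$.

So fluid crosses these sides strictly outward. By compactness and continuity, it does so for a short time afterwards as well. The bottom side is impermeable. As long as outflow holds, every point of $\Omega_t$ comes from $\Omega_0$. A continuity argument now gives $\omega(t)\ge1-1/q$ on $\Omega_t$ for all $t$. ∎

### 5.3 From large gradients to complex singularities

We show that for generic analytic data, a large gradient forces a small radius. For another use of Baire category in small-scale creation, see [AS].

Let $\mathcal X$ be the real Banach space of holomorphic functions on $\{|y|<1\}\subset\mathbb C^2$ that are real on $\mathbb R^2$ and odd in $z_1$, with norm $\sup e^{|x|}|f(x+iy)|$. Choose $a_0$ with $\tanh a_0>1-1/q$. Let $\mathcal G$ consist of the $f\in\mathcal X$ that satisfy the hypotheses of Lemma 7 and have $\sup|f|<2$ on the tube.

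The set $\mathcal G$ is open in a closed subset of $\mathcal X$, so it is a Baire space. It contains $\tanh(z_1)e^{-z\cdot z/N}$ for large $N$.

Each $f\in\mathcal G$ is the vorticity of a datum of the kind required in (b). Indeed, the odd extension of $f|_{\mathbb H}$ has mean zero and decays exponentially, so $u_0\in L^2$. Also $\|\nabla\partial_1^nu_0\|_2\le C\|\partial_1^nf\|_2$. The identities $\partial_2u_1=f+\partial_1u_2$ and $\partial_2u_2=-\partial_1u_1$ then give $\|\partial^\beta u_0\|_2\le C_f^{|\beta|+1}|\beta|!$.

**Lemma 8.** *For $\omega_0=f$ in a residual subset of $\mathcal G$, and every rational $t>0$,*
$$\rho(t)\,\|\partial_1(\omega(t)^3)\|_\infty\le24e .$$

*Proof.* Let $Y=L^1\cap L^\infty(\mathbb H)$, and let $\mathsf B:Y\to L^\infty$ be the Biot–Savart operator. The flow is bi-Lipschitz and preserves measure, so $\nabla\omega$ is bounded in $Y$ on bounded time intervals. For a second solution $\hat\omega$,
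$$(\partial_t+\hat u\cdot\nabla)(\hat\omega-\omega)=-\mathsf B[\hat\omega-\omega]\cdot\nabla\omega .$$
By Grönwall's inequality, $f\mapsto\omega(t)\in Y$ is continuous.

Let $\mathcal E(t,r,N)\subset\mathcal G$ be the set of data for which $\omega(t)$ extends to $|\operatorname{Im}z_1|<r$ with bound $N$. It is closed by Montel's theorem, so its boundary in $\mathcal G$ is nowhere dense. Take $f$ outside all these boundaries, for rational $t,r>0$ and integers $N$. Fix a rational $t$ and a rational $r<\rho(t)$. Then $f$ is an interior point of some $\mathcal E(t,r,N)$.

*The perturbation.* For $n\in\pi q\mathbb N$, put
$$F_n(s)=s+e^{-3n}s^2\sin(ns).$$
This function is odd and fixes $0$, $1-1/q$ and $1$. For large $n$ we have $\frac12\le F_n'\le2$ on $[-1,1]$. Since $|f|<2$, we also have $F_n(f)\to f$ in $\mathcal X$. Hence $F_n(f)\in\mathcal E(t,r,N)$ for large $n$.

Let $\omega_n$ be the solution with datum $F_n(f)$, and put $d_n=\omega_n-F_n(\omega)$. Then $d_n(0)=0$ and
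$$(\partial_t+u_n\cdot\nabla)d_n=-\big(\mathsf B[d_n]+e^{-3n}\mathsf B[\omega^2\sin(n\omega)]\big)\cdot F_n'(\omega)\nabla\omega .\tag{21}$$

Since $f$ is analytic and nonconstant, $\nabla f\ne0$ almost everywhere. Integration by parts gives $\sin(nf)\to0$ weak-$*$ in $L^\infty$. The flow preserves measure, so the same holds for $\sin(n\omega(s))$ at each time $s$.

Let $\mathsf k$ be the kernel of $\mathsf B$. The map $x\mapsto\mathsf k(x,\cdot)\,\omega(s)^2\in L^1$ is continuous on $\overline{\mathbb H}$ and tends to zero at infinity, so its range is precompact. Therefore
$$\|\mathsf B[\omega^2\sin(n\omega)](s)\|_\infty\to0,$$
and these norms are bounded uniformly in $n$ and $s$. By dominated convergence and Grönwall's inequality in (21), $\|d_n(t)\|_Y=o(e^{-3n})$. Thus, uniformly on $\mathbb H$,
$$h_n:=e^{3n}\big(\omega_n(t)-\omega(t)\big)=\omega(t)^2\sin(n\omega(t))+o(1).$$

*The frequency bound.* For large $n$ we have $|h_n|\le2$ on $\mathbb H$, and $|h_n|\le2Ne^{3n}\le2e^{4n}$ on the strip. The three-lines theorem gives $|h_n|\le2e^{4n|\operatorname{Im}z_1|/r}$. Cauchy's estimate on discs of radius $r/(4n)$ then gives $|\partial_1h_n|\le8en/r$ on $\mathbb H$.

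Fix $x\in\mathbb H$. The functions $s\mapsto h_n(x_1+s/n,x_2)$ are $8e/r$-Lipschitz. Along a subsequence they converge to
$$s\mapsto\omega(t,x)^2\sin\big(c+s\,\partial_1\omega(t,x)\big)$$
for some phase $c$. Hence $\omega^2|\partial_1\omega|\le8e/r$. Letting $r\uparrow\rho(t)$ proves the lemma. ∎

### 5.4 Part (b)

Take $f$ as in Lemma 8. Since $\omega(t,0,0)=0$, Lemma 7 gives $\|\partial_1(\omega^3)\|_\infty\ge1/(8a(t))$. So for rational $t>0$,
$$\rho(t)\le C'\exp(-\ell_0e^{\mu t}).\tag{22}$$
As $\mu>\frac2\pi(1-\varepsilon)$, this proves the first assertion.

Lemma 8 also shows that, for rational $t$, $\omega(t)$ is $\frac13$-Hölder in $x_1$ with constant $C\rho(t)^{-1/3}$. Taking $R=\min(1,\rho(t))$ in (19) gives
$$\sigma(t)\le\frac2\pi\log_+\frac1{\rho(t)}+C'.$$

Suppose that $\log(1/\rho(t))\le(1-\varepsilon)\int_0^t\sigma$ for all large rational $t$. Then
$$\sigma(t)\le\frac2\pi(1-\varepsilon)\int_0^t\sigma+C'$$
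for those $t$, and hence for all large $t$ by lower semicontinuity of $\sigma$. Grönwall's inequality gives $\log(1/\rho(t))\le C'e^{2(1-\varepsilon)t/\pi}$ for large rational $t$, contradicting (22). Therefore
$$\limsup_{t\to\infty}\frac{\log(1/\rho(t))}{\int_0^t\sigma}\ge1-\varepsilon .$$

Finally, $K(t)\le\int_0^t\sigma+t$. By (4), (22) and $\rho\ge\tau$, we have $t=o(\int_0^t\sigma)$. This proves the second assertion. ∎

## References

- [A] M. S. Aydın, *A BKM-type criterion for the Euler equations*, arXiv:2505.18304.
- [AK] M. S. Aydın, I. Kukavica, *Euler equations in Sobolev conormal spaces*, arXiv:2407.18149.
- [AS] T. Alazard, A. R. Said, *Generic small-scale creation in the two-dimensional Euler equation*, arXiv:2603.13079.
- [BBZ] C. Bardos, S. Benachour, M. Zerner, *Analyticité des solutions périodiques de l'équation d'Euler en deux dimensions*, C. R. Acad. Sci. Paris 282 (1976).
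- [C] J.-Y. Chemin, *Perfect Incompressible Fluids*, Oxford University Press, 1998.
- [CN] M. Cappiello, F. Nicola, *Some remarks on the radius of spatial analyticity for the Euler equations*, arXiv:1404.5904.
- [CZ] X. Chen, Z. Zhang, *Double exponential growth for the Euler equation on the whole plane*, arXiv:2611.11705.
- [IKS] B. Ingimarson, I. Kukavica, M. Sammartino, *Persistence of conormal analyticity for the Euler equations in the half-space*, arXiv:2610.14408.
- [KS] A. Kiselev, V. Šverák, *Small scale creation for solutions of the incompressible two-dimensional Euler equation*, Ann. of Math. 180 (2014).
- [KV] I. Kukavica, V. Vicol, *The domain of analyticity of solutions to the three-dimensional Euler equations in a half space*, arXiv:1007.2011.
- [SC] M. Sammartino, R. E. Caflisch, *Zero viscosity limit for analytic solutions of the Navier–Stokes equation on a half-space I*, Comm. Math. Phys. 192 (1998).
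- [Z] A. Zlatoš, *Maximal double-exponential growth for the Euler equation on the half-plane*, arXiv:2507.04198.
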